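# The shape curve determines the motion in the Newtonian N-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiang and Straume proved that a three-body motion with zero angular momentum is determined by its unparametrized curve of shapes, apart from exceptional curves. We prove this for almost every motion of any number of bodies in any dimension, with no information on energy or angular momentum. For $N\ge4$ bodies in the plane, with masses outside finitely many hyperplanes, we prove it for every motion whose shape is not constant.

## 1. Results

Fix $N\ge3$, $d\ge2$ and masses $m_i>0$. Let $\mathcal C$ be the space of configurations $q=(q_1,\dots,q_N)$ in $\mathbb R^d$ with $\sum m_iq_i=0$, and put $r_{ij}=|q_i-q_j|$. A *motion* is a maximal collision-free solution in $\mathcal C$ of
$$\ddot q=F(q),\qquad F_i(q)=-\sum_{j\ne i}m_j\frac{q_i-q_j}{r_{ij}^3}.$$
Motions are real analytic. Two motions are *equivalent* if $\tilde q(c^3t+t_0)=c^2Rq(t)$ for some real $c\neq0$, some $t_0$ and some $R\in O(d)$.

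The *shape* of $q$ is $\sigma(q)=(r_{ij}/r_{12})_{i<j}$. Let $q$ be a motion with nonconstant shape. A motion $\tilde q$, with the same $N$, $d$ and masses, is a *partner* of $q$ if $\sigma(\tilde q(\tilde t(t)))=\sigma(q(t))$ on some interval, for some analytic diffeomorphism $\tilde t$. By analyticity, this just says that the two shape curves have an arc in common. We say that $q$ is *determined by its shape curve* if every partner is equivalent to $q$.

### Previous results

- Hsiang and Straume [HS1, Theorem 4.6] proved uniqueness among three-body motions with zero angular momentum, excluding exceptional shape curves. They state without proof that the exceptional motions are collinear or isosceles [HS1, §3.4.4].
- Their preprint [HS2] extends the statement to planar three-body motions with non-exceptional shape curves, working at a given energy and angular momentum. It corrects an earlier attempt that omitted the Coriolis term. We do not use it.
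- For $N$ bodies with zero angular momentum, Koslowski, Naranjo and Vassallo [KNV] derive equations for the unparametrized curve. Barbour [B] discusses the additional data, beyond a shape and a direction, that a general Newtonian motion requires.

I know of no uniqueness theorem for non-planar three-body motions, or for $N\ge4$ with nonzero angular momentum.

### New results

Put $s=r_{13}/r_{12}$.

**Theorem A (any $N$, $d$ and masses).** There is a nonzero polynomial $\Theta$ on phase space such that every motion along which $\Theta\not\equiv0$ is determined by its shape curve. Moreover, the state $(q,\dot q)$ modulo equivalence is a rational function of finitely many of the derivatives $d^j\sigma/ds^j$, $j\ge0$.

So uniqueness holds on an open dense set of initial conditions of full measure. This includes the spatial three-body problem.

A *real plane* is a two-dimensional real subspace of $\mathcal C$. For $d=2$, identify $\mathbb R^2$ with $\mathbb C$. An *invariant complex plane* is a two-dimensional complex subspace $W\subset\mathcal C$ that contains collision-free configurations and satisfies $F(x)\in W$ at all of them.

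**Theorem B (every planar motion).** Let $d=2$.

1. For each $N\ge4$ there is a finite union $\mathcal H_N$ of hyperplanes in mass space such that, if $m\notin\mathcal H_N$, **every** motion with nonconstant shape is determined by its shape curve.
2. For arbitrary masses, a motion with an inequivalent partner lies in one of finitely many invariant complex planes. For $N=4$ it must be a parallelogram motion: after relabelling, $m_1=m_3$, $m_2=m_4$, $q_3=-q_1$ and $q_4=-q_2$.
3. For all $N\ge3$ and all masses, suppose $q$ has nonconstant shape and lies in no real plane. Then at most four inequivalent motions, $q$ included, trace any given arc of its shape curve.

**Theorem C (zero angular momentum, any $N$ and $d$).** A motion with zero angular momentum and nonconstant shape has an inequivalent partner with zero angular momentum if and only if it lies in a real plane. For $N=3$, these are exactly the motions on a fixed line and the planar isosceles motions with two equal masses and a fixed symmetry axis.

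Theorems A and B are the main results. In neither is the partner's energy or angular momentum prescribed. Theorem C is elementary; it contains the uniqueness statement of [HS1] and supplies the omitted classification.

I do not determine the exceptional set in Theorem A, nor whether "four" can be replaced by "one" in Theorem B(3).

## 2. Scalar multiples and zero angular momentum

**Lemma 1.** Let $\mathbb K=\mathbb R$, or let $\mathbb K=\mathbb C$ and $d=2$. Suppose a partner has the form $\tilde q(\tilde t(t))=\lambda(t)q(t)$, with $\lambda$ analytic and $\mathbb K$-valued. Put $\mu=d\tilde t/dt$ and $M=\mu^2/|\lambda|^3$. Then
$$(M-1)\ddot q=\Big(2\frac{\dot\lambda}{\lambda}-\frac{\dot\mu}{\mu}\Big)\dot q+\Big(\frac{\ddot\lambda}{\lambda}-\frac{\dot\lambda\dot\mu}{\lambda\mu}\Big)q.\tag{1}$$
If $M\equiv1$, the motions are equivalent. Otherwise $q$ lies in a two-dimensional $\mathbb K$-subspace.

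*Proof.* Equation (1) is Newton's equation for $\tilde q$, since $F(\lambda q)=\lambda|\lambda|^{-3}F(q)$. The shape is not constant, so $q$ and $\dot q$ are $\mathbb K$-independent except at isolated times.

If $M\equiv1$, then (1) shows that $\lambda^2/\mu$ is constant. Hence $|\lambda|=|\lambda|^4/\mu^2$ is constant, and so are $\mu$ and $\lambda$. This is an equivalence.

Otherwise $\ddot q=a\dot q+bq$ on some interval. There $q$ stays in the span of its initial position and velocity. By analyticity it does so for all time. ∎

### Proof of Theorem C

Use Jacobi coordinates that are orthonormal for the mass metric, so that $q$ is a $d\times n$ matrix with $n=N-1$. The angular momentum is $J=\dot qq^T-q\dot q^T$.

*Necessity.* Suppose $J=\tilde J=0$. Shrink the interval so that $q$ has constant rank, and let $\pi(t)$ be the orthogonal projector onto $(\operatorname{Im}q)^\perp$. From $\pi q=0$ and $\pi J=0$ we get $\dot\pi qq^T=0$. Hence $\dot\pi(1-\pi)=0$. Since $\dot\pi$ is symmetric and $\pi\dot\pi\pi=0$, it follows that $\dot\pi=0$.

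So $\operatorname{Im}q$ is fixed. The same holds for $\tilde q$, which has the same rank. After a constant orthogonal transformation and the removal of unused coordinates, we may assume that $qq^T$ is positive definite and that $\tilde q=\lambda Rq$. Here $\lambda>0$ and $R$ is orthogonal, and both are analytic.

With $\Omega=R^T\dot R$, the equation $\tilde J=0$ reads $\Omega qq^T+qq^T\Omega=0$. Thus $\Omega=0$, and Lemma 1 applies with $\mathbb K=\mathbb R$.

*Sufficiency.* Suppose $q$ lies in a real plane $\Pi$, and choose $t_0$ where the shape has nonzero velocity. The rays through $q(t)$, for $t$ near $t_0$, fill an open sector on which $F$ takes values in $\Pi$. So for each $\kappa>0$ the initial condition $(q(t_0),\kappa\dot q(t_0))$ gives a partner with zero angular momentum.

These partners realize a continuum of ratios of kinetic to potential energy at the shape $\sigma(q(t_0))$. One equivalence class realizes only countably many.

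*The case $N=3$.* Group the pairs $\{i,j\}$ into classes $\alpha$ according to proportionality of the quadratic forms $r_{ij}^2|_\Pi$. Then $F=\sum_\alpha Q_\alpha^{-3/2}\Lambda_\alpha$ on $\Pi$, where the $\Lambda_\alpha$ are linear and the $Q_\alpha$ are non-proportional semidefinite forms. No two $Q_\alpha$ have a common complex projective zero.

Apply a linear functional that vanishes on $\Pi$, and continue the resulting identity analytically to a zero of $Q_\alpha$. The $\alpha$-term is unbounded unless it is zero, while the other terms are bounded. Hence $\Lambda_\alpha\Pi\subset\Pi$.

There are at least two classes, so one of them is a single pair, say $\{1,2\}$. Let $\xi=q_1-q_2$, and let $\eta$ join the centre of mass of this pair to $q_3$. The corresponding $\Lambda_\alpha$ is a multiple of $(\xi,\eta)\mapsto(\xi,0)$, so $\Pi$ splits under this projection. Neither summand is zero, because there is no collision and the shape is not constant. Thus $\xi$ and $\eta$ move on fixed lines.

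If these lines coincide, the motion is on a fixed line. Otherwise the $\xi$-component of $\ddot\eta$ vanishes. This component is a nonzero multiple of $r_{13}^{-3}-r_{23}^{-3}$, so on an open sector
$$0=r_{23}^2-r_{13}^2=2\xi\cdot\eta+\frac{m_1-m_2}{m_1+m_2}|\xi|^2 .$$
Therefore $\xi\perp\eta$ and $m_1=m_2$. Conversely, both kinds of motion clearly lie in real planes. ∎

## 3. Planar motions: proof of Theorem B

Similar planar configurations differ by $q\mapsto\lambda q$ or $q\mapsto\lambda\bar q$. By analyticity, and after reflecting the partner if necessary, Lemma 1 applies with $\mathbb K=\mathbb C$. So a motion with an inequivalent partner lies in a two-dimensional complex subspace $W$.

### 3.1 The subspace is invariant

Group the pairs into classes $\alpha$ according to proportionality of the complex linear forms $x_i-x_j$ on $W$. Write $x_i-x_j=c_{ij}\ell_\alpha(x)$ for $\{i,j\}\in\alpha$. On $W$,
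$$F(x)=\sum_\alpha\frac{\ell_\alpha(x)}{|\ell_\alpha(x)|^3}f_\alpha,\qquad (f_\alpha)_i=-\sum_{j:\{i,j\}\in\alpha}m_j\frac{c_{ij}}{|c_{ij}|^3}.\tag{2}$$

**Lemma 2.** If $F(x)\in W$ at infinitely many points of the projective line $\mathbb P(W)$, then every $f_\alpha$ lies in $W$. In particular $W$ is invariant.

The method, comparing poles on a complexified curve, is familiar from finiteness proofs for central configurations [AK].

*Proof.* Suppose not. Choose a complex linear functional that vanishes on $W$ but not on every $f_\alpha$. Let $c_\alpha$ be its value on $f_\alpha$, and keep only the classes with $c_\alpha\neq0$.

Take an affine coordinate $z$ on $\mathbb P(W)$ in which the zeros $b_\alpha$ of the $\ell_\alpha$ are finite, and normalize $\ell_\alpha=z-b_\alpha$. The $b_\alpha$ are distinct. Taking $\zeta=\bar z$, we see that the algebraic system
$$\rho_\alpha^2=(z-b_\alpha)(\zeta-\bar b_\alpha)\neq0,\qquad\sum_\alpha c_\alpha\frac{z-b_\alpha}{\rho_\alpha^3}=0,\qquad\sum_\alpha\bar c_\alpha\frac{\zeta-\bar b_\alpha}{\rho_\alpha^3}=0$$
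has solutions with infinitely many values of $z$. Its solution set therefore contains an irreducible curve on which $z$ is not constant. On the smooth compact model of this curve, choose a point where $z-b_\alpha$ vanishes, say to order $k>0$.

Unless $\zeta=\bar b_\gamma$ there for some $\gamma\ne\alpha$, the $\alpha$-term has strictly the lowest order in the second sum, which is impossible. So some $\zeta-\bar b_\gamma$ with $\gamma\ne\alpha$ vanishes there, say to order $l>0$. Now only the $\alpha$- and $\gamma$-terms have poles. Cancellation requires $k=3l$ in the first sum and $3k=l$ in the second, a contradiction. ∎

A motion with nonconstant shape visits infinitely many points of $\mathbb P(W)$. So its plane $W$ is invariant.

### 3.2 Invariant planes cannot move, even when the masses do

Replace $W$ by $W^+=W\oplus\mathbb C\mathbf 1\subset\mathbb C^N$, where $\mathbf 1=(1,\dots,1)$. This removes the dependence on the centre of mass. Let $p_i$ be the $i$-th coordinate, regarded as a functional on $W^+$. The $p_i$ are distinct points of the complex affine plane $\{p:p(\mathbf 1)=1\}$, and they are not all collinear. The elements of $W^+$ are the affine functions on this plane.

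**Lemma 3.** For fixed $N$, only finitely many spaces $W^+$ arise from invariant complex planes, as the masses range over all positive values.

*Proof.* The pairs $(m,W^+)$ in question form a semialgebraic set. This set is a finite union of connected smooth manifolds [BCR, §2.9], and we may assume that the partition into classes is constant on each of them. It suffices to show that $W^+$ has zero velocity along every smooth path in one of these manifolds.

At a given point of the path, use the Hermitian product $\langle x,y\rangle=\sum m_ix_i\bar y_i$. The velocity of $W^+$ is a complex linear map $\phi:W^+\to(W^+)^\perp$. Put
$$S_\alpha=\{x\in\mathbb C^N:x_i=x_j\text{ for all }\{i,j\}\in\alpha\}.$$
By (2),
$$\langle f_\alpha,x\rangle=-\sum_{\{i,j\}\in\alpha}m_im_j\frac{c_{ij}}{|c_{ij}|^3}\,\overline{(x_i-x_j)}.$$
This vanishes on $S_\alpha$, and on $W^+$ it is a nonzero multiple of $\overline{\ell_\alpha(x)}$. In particular $f_\alpha\ne0$.

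The space $W^+\cap S_\alpha=\ker\ell_\alpha$ has dimension two all along the path. So any $x$ in it extends to a smooth path in these intersections. The derivative of that path has the form $\phi x+w\in S_\alpha$, with $w\in W^+$.

Pair this derivative with $f_\alpha$, which lies in $W^+$ by Lemma 2. We get $\ell_\alpha(w)=0$. Thus $w\in S_\alpha$, and hence $\phi x\in S_\alpha$.

Consequently the components of $\phi$ satisfy
$$\phi_i-\phi_j=\kappa_{ij}(p_i-p_j)$$
for some scalars $\kappa_{ij}$. In the language of rigidity theory, $\phi$ is a parallel redrawing of the complete graph.

On a non-collinear triple, the three scalars agree. If $p_i,p_j,p_k$ are collinear, a point $p_l$ off their line gives $\kappa_{ij}=\kappa_{il}=\kappa_{ik}$. So all the $\kappa_{ij}$ equal one number $\kappa$. Then $\phi x-\kappa x\in\mathbb C\mathbf 1$ for all $x\in W^+$, whence $\phi x\in W^+\cap(W^+)^\perp=0$. ∎

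**Proof of B(1).** Fix one of these finitely many spaces $W^+$. By (2), the conditions $f_\alpha\in W^+$ are linear in $m$. It remains to show that, for $N\ge4$, they cannot hold for all $m\in\mathbb R^N$.

Suppose they do. Take $\{i,j\}\in\alpha$, and let $m$ be the $j$-th unit vector. Then $f_\alpha$ is an affine function that is nonzero at $p_i$. It vanishes at $p_j$ and at every $p_k$ off the line $p_ip_j$.

If two of the points were off that line, they would be collinear with $p_j$. By symmetry they would also be collinear with $p_i$, which is impossible. So every line $p_ip_j$ misses at most one of the points. A fourth point must then lie on all three sides of a nondegenerate triangle, a contradiction. ∎

**Proof of B(2).** Only the statement about $N=4$ remains. Regard the $p_i$ as points of $W^*$, so that $\sum m_ip_i=0$. If a class consists of a single pair, then $f_\alpha$ is a nonzero linear function on $W^*$ that vanishes at the other two points. The line through those two points therefore contains $0$.

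If $p_1,p_2,p_3$ were collinear, then $\{1,4\}$ would be such a class. Their line would contain $0$, and hence also $p_4$, which is impossible. So no three of the points are collinear.

Suppose that $p_1p_2\nparallel p_3p_4$ and $p_1p_3\nparallel p_2p_4$. Then all four lines contain $0$, which gives $p_1=0=p_4$, again impossible. Hence two of the three pairings consist of parallel lines, and the points form a parallelogram.

Each diagonal is a class by itself, so the diagonals meet at $0$. After relabelling, $p_3=-p_1$ and $p_4=-p_2$. The relation $\sum m_ip_i=0$ now gives $m_1=m_3$ and $m_2=m_4$. ∎

### 3.3 At most four motions

**Proof of B(3).** If $q$ has an inequivalent partner, then $\ddot q=a\dot q+bq$ on an interval. The complex functions $a=a_1+ia_2$ and $b$ depend only on $q$.

For any inequivalent partner, shrink the interval so that $M\ne1$, and put $\dot\lambda/\lambda=(M-1)Z$. By (1), $\dot\mu/\mu=(M-1)(2Z-a)$. This is real, so $Z=X+ia_2/2$ with $X$ real. The definition of $M$ and the coefficient of $q$ in (1) give
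$$\dot M=M(M-1)(X-2a_1),\qquad \dot Z+M(X-2a_1)Z+(M-1)Z(a-Z)=b.$$
The imaginary and real parts of the second equation are
$$a_2\big(M(X-a_1)-a_1\big)=2\operatorname{Im}b-\dot a_2,$$
$$\dot X+X^2-(M+1)a_1X-\tfrac14(M-1)a_2^2=\operatorname{Re}b.$$

If $a_2\equiv0$, then $a$ and $b$ are real, and $q$ lies in a real plane. So we may assume $a_2\ne0$. Put $H=a_1+(2\operatorname{Im}b-\dot a_2)/a_2$. Then $X=a_1+H/M$ and $\dot M=(M-1)(H-a_1M)$. Substituting into the real part gives
$$\big(a_1^2+\tfrac14a_2^2\big)M^3+\big(\operatorname{Re}b-\dot a_1-\tfrac14a_2^2\big)M^2+(H^2-\dot H)M-2H^2=0.$$

The coefficients depend only on $q$, so there are at most three analytic functions $M$. Each determines $\dot\lambda/\lambda$ and $\dot\mu/\mu$. Two partners with the same $M$ therefore have constant ratios $\lambda_1/\lambda_2$ and $\mu_1/\mu_2$, with $(\mu_1/\mu_2)^2=|\lambda_1/\lambda_2|^3$. They are equivalent. ∎

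## 4. Any dimension: proof of Theorem A

We first restate the theorem as an equality of two function fields. Such an equality can be tested at a single generic point of phase space. We take this point to be a formal hyperbolic motion, whose logarithmic terms turn out to fix both size and time. No convergence is needed.

### 4.1 Reduction to an equality of fields

Let $k_0$ be the algebraic closure of $\mathbb Q(m_1,\dots,m_N)$ in $\mathbb C$. In Jacobi coordinates, $q_i-q_j=qe_{ij}$, where the $e_{ij}\in\mathbb R^n$ have entries in $k_0$. Newton's equation is
$$\ddot q=-qA,\qquad A=\sum_{i<j}m_im_jr_{ij}^{-3}e_{ij}e_{ij}^T.$$

We use the reduction of Lagrange and Albouy–Chenciner [AC]. Put
$$B=q^Tq,\qquad E=q^T\dot q,\qquad D=\dot q^T\dot q,\qquad\rho=E-E^T.$$
The matrix $B$ is linear in the $r_{ij}^2$, and
$$\dot B=E+E^T,\qquad\dot E=D-BA,\qquad\dot D=-AE-E^TA.\tag{3}$$
With $\{A,B\}=AB+BA$, these give
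$$\frac{d^3B}{dt^3}+\frac d{dt}\{A,B\}+\{A,\dot B\}+[A,\rho]=0,\qquad\dot\rho=[A,B].\tag{4}$$

Let $Y$ be the complex variety of triples $(q,\dot q,(r_{ij}))$ with $r_{ij}^2=(q_i-q_j)\cdot(q_i-q_j)\ne0$ and $\dot s\ne0$. It is irreducible, because for $d\geq2$ these quadratic polynomials are squarefree and pairwise coprime. Let $G=k_0(r_{ij},E,D)\subset k_0(Y)$.

Scaling acts by $(r_{ij},E,D)\mapsto(c^2r_{ij},cE,c^{-2}D)$. Let $\Gamma$ be the result of scaling by $c=r_{12}\dot s$; it is the unique representative with $r_{12}\dot s=1$. Real states with the same $\Gamma$ are equivalent, because the Gram matrix of $(q,\dot q)$ determines the state up to $O(d)$.

Let $K=k_0(\Gamma)$. The derivatives $d^j\sigma/ds^j$ are scale-invariant, so they are regular functions on the closure $\mathcal X$ of $\Gamma(Y)$ in $\{r_{ij}\neq0\}$. Let $\mathcal J\subset K$ be the field they generate over $k_0$.

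**Proposition 4.** $\mathcal J=K$.

*Proposition 4 implies Theorem A.* The equality says that $\Gamma$ is a rational function of finitely many of the derivatives. So the corresponding jet map $\mathrm j$ is injective on a dense Zariski-open set $\mathcal X'\subset\mathcal X$.

The set $\mathrm j(\mathcal X\setminus\mathcal X')$ has smaller dimension than $\mathrm j(\mathcal X)$. Hence some polynomial $g$ vanishes on the former and not identically on the latter. A fibre of $\mathrm j$ on which $g\circ\mathrm j\neq0$ lies entirely in $\mathcal X'$, so it is a single point.

Clear denominators in $g\circ\mathrm j\circ\Gamma$, multiply by the numerator of $\dot s$, and take the product over all signs of the $r_{ij}$. The result is a nonzero polynomial $\Theta(q,\dot q)$.

Suppose $\Theta\not\equiv0$ along a motion. Then every time interval contains a point where $\Theta\ne0$. At such a point a partner has $d s/d\tilde t\neq0$ and the same jet. It therefore has the same $\Gamma$, and the motions are equivalent. ∎

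### 4.2 A formal hyperbolic motion

Let $\Bbbk$ be an algebraic closure of $\mathbb C(L)$, with derivation $\partial=d/dL$. Let $\mathbb F$ be the field of Puiseux series in $\tau$ over $\Bbbk$; it is algebraically closed. Put $t=1/\tau$, think of $L$ as $\log t$, and define $\delta=t\,d/dt$ by
$$\delta(g\tau^a)=(\partial g-ag)\tau^a.$$

Let $\nu(f)$ be the lowest exponent of $\tau$ in $f$. For a matrix, take the minimum over its entries. We write $f=O(\tau^a)$ if $\nu(f)\ge a$, and $f=o(\tau^a)$ if $\nu(f)>a$. Thus $L=O(1)$. We write $f\sim g$ if $f=g(1+o(1))$. "Constant" means "in $\mathbb C$".

For $a\ne0$, the equation $\partial g=ag$ has no nonzero algebraic solution. This gives the following fact.

**(F)** *The derivation $\delta$ never lowers $\nu$. For $\alpha\in\mathbb C$ and $f\neq0$, we have $\nu((\delta-\alpha)f)=\nu(f)$ unless $\alpha$ is rational and $f\sim ct^\alpha$ with $c$ constant.*

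Choose real $d\times n$ matrices $V,P$ whose entries are algebraically independent over $k_0$. Put
$$A_0=A(V),\qquad B_0=V^TV,\qquad\Phi=\{A_0,B_0\},\qquad\beta=V^TP+P^TV.$$
There is a formal solution of Chazy's form [C]:
$$q=t\Big(V+\sum_{k\ge1}\tau^kQ_k(L)\Big),\qquad Q_1=L\,VA_0+P.$$
Indeed, Newton's equation prescribes $(\partial-k+1)(\partial-k)Q_k$ in terms of $Q_1,\dots,Q_{k-1}$. For $k\ge2$ this operator is invertible on polynomials.

The solution has entries in $\mathbb F_1=k_1(L)((\tau))$, where $k_1=k_0(V,P,r_{ij}(V))$. The partial derivatives $\mathcal D_1,\dots,\mathcal D_{2dn}$ with respect to the entries of $V$ and $P$ act on $\mathbb F_1$ coefficientwise, and they commute with $\delta$. The Jacobian
$$\frac{\partial(q,\dot q)}{\partial(V,P)}=\begin{pmatrix}tI+O(1)&I+O(\tau)\\ I+O(\tau)&O(\tau^2)\end{pmatrix}\tag{5}$$
has determinant $\pm1+O(\tau)$. Hence the entries of $q$ and $\dot q$ are algebraically independent over $k_0$. We may therefore regard $k_0(Y)$ as a differential subfield of $\mathbb F_1$.

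**Lemma 5.**

- (N1) $[A_0,B_0]\ne0$.
- (N2) The map $(x,y,\omega)\mapsto xB_0+y\Phi+[A_0,\omega]$, for scalars $x,y$ and skew matrices $\omega$, is injective.
- (N3) $B_0$, $\Phi$ and $\beta$ are linearly independent.

*Proof.* Since $V$ is generic, a Zariski-open condition defined over $k_0$ holds at $V$ as soon as it holds at one configuration.

For (N1), choose $\eta\perp e_{12}$ so that $q\eta$ joins the centre of mass of bodies 1 and 2 to body 3. As $r_{12}\to0$,
$$e_{12}^T[A,B]\eta=m_1m_2|e_{12}|^2r_{12}^{-3}\,(q_1-q_2)\cdot q\eta+(\text{bounded terms}).$$
This is unbounded for a suitable direction of approach.

Next, $A_0$ has simple spectrum. This follows by induction on $N$: when the last body is sent to infinity, $A$ tends to the direct sum of $0$ and the positive definite matrix of the other $N-1$ bodies.

Suppose $xB_0+y\Phi+[A_0,\omega]=0$. Taking traces against $I$ and $A_0$ removes the commutator. What remains is a linear system for $(x,2y)$, whose matrix is the Gram matrix of $V$ and $VA_0$. These two are independent, since $VA_0=\lambda V$ would contradict (N1). So $x=y=0$. Then $\omega$ is skew and commutes with a symmetric matrix of simple spectrum, so $\omega=0$. This proves (N2).

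Finally, $\operatorname{rank}V\ge2$, so the map $P\mapsto V^TP+P^TV$ has rank at least 3. Since $P$ is generic, (N3) follows. ∎

Put $\hat A=t^3A=A_0+O(\tau)$ and
$$\hat B=B/t^2=B_0+\tau(L\Phi+\beta)+O(\tau^2).$$
By (N3), there are constant linear functionals $\ell_1,\ell_2$ that vanish on $B_0$ and are dual to $\beta,\Phi$. Set
$$f_1=\ell_1(\hat B)\sim\tau,\qquad f_2=\ell_2(\hat B)\sim L\tau.\tag{6}$$

### 4.3 The equations of a partner

A *formal partner* is a homomorphism $\iota:G\to\mathbb F$ that fixes $\mathcal J$ and commutes with $d/ds$. An *infinitesimal partner* is such a homomorphism into $\mathbb F[\varepsilon]/(\varepsilon^2)$ that is the inclusion modulo $\varepsilon$. We shall show that partners of both kinds fix $K$.

Since $\iota$ fixes the shape, there is an $r$ with $\iota(r_{ij})=r\,r_{ij}/t$ for all $i,j$. Thus $\iota(B)=r^2\hat B$ and $\iota(A)=r^{-3}\hat A$.

Denote by a prime the partner's time derivative $\iota(\dot s)\,d/ds$, so that $\iota(\dot f)=\iota(f)'$. Define $v$ by $f'=(v/r^2)\,\delta f$, and put
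$$\chi=\frac{\delta r}r,\qquad\psi=\frac{\delta v}v,\qquad e=\frac r{v^2},\qquad\varrho=\frac{\iota(\rho)}v.$$
Applying $\iota$ to (4) gives
$$(\delta+2\psi-2\chi)(\delta+\psi)(\delta+2\chi)\hat B+e\big(\chi\hat\Phi+\hat\Psi+[\hat A,\varrho]\big)=0,\tag{7}$$
$$(\delta+\psi)\varrho=e[\hat A,\hat B],\qquad\delta e/e=\chi-2\psi.\tag{8}$$
Here $\hat\Phi=\{\hat A,\hat B\}=\Phi+O(\tau)$ and $\hat\Psi=\delta\hat\Phi+\{\hat A,\delta\hat B\}=O(\tau)$.

The operator in (7) equals $\delta^3+3\psi\delta^2+X_1\delta+X_0$, where
$$X_1=4\delta\chi+\delta\psi+2\psi^2+4\psi\chi-4\chi^2,\qquad X_0=2(\delta+2\psi-2\chi)(\delta\chi+\psi\chi).\tag{9}$$

For the inclusion we have $r=v=t$, and so
$$\chi=\psi=1,\qquad e=\tau,\qquad\varrho=\tau\rho.\tag{10}$$
Here $\rho=O(1)$, by (F) and $\delta\rho=[\hat A,\hat B]$.

Conversely, (10) implies $v=ct$ and $r=c^2t$, with $\delta c=0$. Since $2E=\dot B+\rho$ and $2D=\ddot B+\{A,B\}$, the map $\iota$ is then scaling by $c$, which fixes $K$. So it suffices to prove (10).

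### 4.4 A formal partner is hyperbolic

**Lemma 6.** Every formal partner satisfies $\chi=1+o(1)$, $\psi=1+o(1)$, $e\sim\tau$ and $\varrho=O(\tau)$.

*Proof.* **Step 1: the force is weak.** By (F), $\chi$, $\psi$ and $X_1$ are $O(1)$. So (7) gives
$$X_0\hat B+e\chi\hat\Phi+[\hat A,e\varrho]=O(\tau)+O(e\tau).$$
By (N2), each of $X_0$, $e\chi$ and $e\varrho$ is $O(\tau)+O(e\tau)$. By (8) and (N1), $\nu(e)\ge\nu(\varrho)$. Therefore $2\nu(e)\ge\min(1,1+\nu(e))$. It follows that
$$\nu(e)>0,\qquad X_0=O(\tau),\qquad e\chi=O(\tau).\tag{11}$$

**Step 2: three possible growth rates.** Put $p=r^2$ and $T=r^2/v$, so that $f'=\delta f/T$. Then $p'''=pX_0/T^3$, and hence $\nu(p''')>\nu(p)-3\nu(T)$.

Let $j\in\{0,1,2\}$ be the least index with $\nu(p^{(j+1)})>\nu(p^{(j)})-\nu(T)$. By (F), $p^{(j)}$ is a nonzero constant plus $o(1)$. So $\nu(p)=j\nu(T)$. Since $e=T^2/r^3$, (11) gives
$$(2-\tfrac32j)\,\nu(T)>0.$$

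**Step 3: $j=0$ is impossible.** In this case $\nu(T)>0$, and $r$ is a nonzero constant plus $o(1)$. The entries of $\iota(B),\iota(E),\iota(D)$ satisfy the linear system (3), whose coefficients are $O(1)$. So $\delta$ of any entry has valuation greater than the least valuation of an entry. By (F), every entry is a constant plus $o(1)$.

The same is then true of every element of the $\mathbb C$-algebra generated by these entries and the $\iota(r_{ij})^{\pm1}$. This algebra is closed under the prime derivative and contains $pf_1$ and $pf_2$.

By (6), every nonzero $f\in\mathbb Cpf_1+\mathbb Cpf_2$ has valuation 1. Each differentiation lowers a positive valuation by exactly $\nu(T)$, and negative valuations do not occur in the algebra. So $k=1/\nu(T)$ is an integer, and $f^{(k)}$ has a nonzero constant term. This defines an injective linear map $\mathbb C^2\to\mathbb C$, which is absurd.

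**Step 4: a new independent variable.** Let $j\in\{1,2\}$. Put $u=p$ if $j=1$, and $u=r$ if $j=2$. Then $\nu(u)=\nu(T)\ne0$.

We claim that $u'$ is a nonzero constant plus $o(1)$. For $j=1$ this is Step 2. For $j=2$, consider $p'^2-2pp''$. It is $O(p)$, and its $\delta$-derivative $-2Tpp'''$ is $o(p)$. Since $\nu(p)\ne0$, (F) shows that it is itself $o(p)$. Hence $r'^2=p''/2+o(1)$, which proves the claim.

Let $\vartheta=(u/\delta u)\,\delta$, so that $\vartheta u=u$. The factor $u/\delta u$ has valuation zero. So (7), (8) and (11) remain valid with $\vartheta$ in place of $\delta$, provided $v,\chi,\psi,e,\varrho,\hat\Psi$ are defined using $\vartheta$. We use these definitions until the last paragraph of the proof. They give
$$v=u^{j-1}u',\qquad\chi=j/2,\qquad\psi=j-1+o(1),\qquad e=u^{2-3j/2}/u'^2=O(\tau).$$

Moreover $\vartheta\,\iota(\rho)=ev[\hat A,\hat B]=O(u^{1-j/2})$. If $j=1$, then (F) shows that $\varrho$ is a constant matrix plus $o(1)$. If $j=2$, it shows that $\iota(\rho)=O(1)$, so $\varrho=O(1/u)=o(1)$.

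Applying $\ell_i$ to (7), we get in both cases
$$(\vartheta+j-2)(\vartheta+j-1)(\vartheta+j)f_i=c_iu^{2-3j/2}+o(\tau),\qquad c_i\in\mathbb C.$$
One more factor removes the first term on the right:
$$(\vartheta-1)(\vartheta-\tfrac12)\vartheta(\vartheta+1)f_i=o(\tau)\quad(j=1),$$
$$\vartheta(\vartheta+1)^2(\vartheta+2)f_i=o(\tau)\quad(j=2).$$

**Step 5: the logarithm requires a double root.** We have $\vartheta-\alpha=u^\alpha\vartheta u^{-\alpha}$. So, by (F), this operator preserves $\nu(f)$ unless $f\sim cu^\alpha$ with $c$ constant. We may therefore cancel every factor above with $\alpha\ne1/\nu(u)$.

Some factor must remain, because $\nu(f_i)=1$. If only one remained, $f_1$ and $f_2$ would both be asymptotic to constant multiples of $u^\alpha$, contrary to (6). Hence $j=2$, $\nu(u)=-1$, and $\vartheta^2(uf_1)=o(1)$.

Write $u\sim gt$ with $g\in\Bbbk$. Then $uf_1\sim g$, and (F) gives $\vartheta(uf_1)=c+o(1)$ for some $c\in\mathbb C$. That is,
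$$\partial g=c\,(1+\partial g/g).$$
If $c=0$, then $g$ is constant. If $c\ne0$, then $dg/g=d(g/c-L)$ has no residues on the compact Riemann surface of $g$. So $g$ has no zeros or poles, and again it is constant.

Thus $\vartheta=(1+o(1))\delta$. Returning to the original definitions, $r$ and $v$ are asymptotic to constant multiples of $t$. Hence $\chi,\psi=1+o(1)$, $\varrho=O(\tau)$, and $e\sim\gamma\tau$ with $\gamma$ constant. Finally, apply $\ell_2$ to (7). Since $\delta(\delta+1)(\delta+2)(L\tau)=-\tau$, we get $\gamma=1$. ∎

### 4.5 There is no nearby partner

**Lemma 7.** Every formal or infinitesimal partner satisfies (10), and hence fixes $K$.

*Proof.* For a formal partner, write
$$\chi=1+x,\qquad\psi=1+y,\qquad e=\tau(1+w),\qquad\varrho=\tau\rho+\omega.$$
By Lemma 6, $x,y,w=o(1)$ and $\varrho=O(\tau)$.

For an infinitesimal partner, let $x,y,w,\omega,X_0$ denote instead the coefficients of $\varepsilon$ in these quantities. All quadratic terms are then absent, so no smallness is needed.

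Suppose $x,y,w,\omega$ are not all zero. Put
$$a=\min(\nu(x),\nu(y),\nu(w))\le\infty,\qquad b=\min(a,\nu(\omega))<\infty,$$
$$\xi=4(\delta-1)x+(\delta+8)y.$$
Error terms of infinite order are understood to be zero. From (8) and (9),
$$\delta w=x-2y+o(\tau^a),\qquad(\delta+1)\omega=O(\tau^{a+1}),\tag{12}$$
$$X_1=2+\xi+o(\tau^a),\qquad X_0=2(\delta+2)\big((\delta-1)x+y\big)+o(\tau^a).\tag{13}$$
(For an infinitesimal partner, the first equation in (13) reads $X_1=2+\varepsilon\xi$.)

Subtract from (7) the same equation for the inclusion, and use
$$\delta\hat B=-\tau(L\Phi+\beta-\Phi)+O(\tau^2),\qquad\delta^2\hat B=\tau(L\Phi+\beta-2\Phi)+O(\tau^2).$$
All terms other than $X_0\hat B$ are $O(\tau^{b+1})$, so $X_0=O(\tau^{b+1})$. Modulo multiples of $B_0$, we obtain
$$(3y-\xi)(L\Phi+\beta)+(\xi-6y+w+x)\Phi+[A_0,\omega]\equiv o(\tau^b).\tag{14}$$

**Case 1: $\nu(\omega)>a$.** Work modulo $o(\tau^a)$. By (N3), equation (14) gives $\xi=3y$ and $w+x=3y$. Together with (12), these become
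$$4(\delta-1)x+(\delta+5)y=0,\qquad(\delta+1)x=(3\delta+2)y.$$
So both $x$ and $y$ are annihilated by
$$4(\delta-1)(3\delta+2)+(\delta+1)(\delta+5)=13\delta^2+2\delta-3.$$
The roots $(-1\pm2\sqrt{10})/13$ are irrational. By (F), $x$ and $y$ are $o(\tau^a)$, and then so is $w$. This contradicts the definition of $a$.

**Case 2: $\nu(\omega)\le a$.** By (12) and (F), $\omega=\tau\omega_0+o(\tau)$ for a constant skew matrix $\omega_0\ne0$. So $b=1\le a$. Let $x_1,y_1,w_1\in\Bbbk$ be the coefficients of $\tau$ in $x,y,w$.

Since $X_0=O(\tau^2)$, (13) and (F) give $y_1=(2-\partial)x_1$. The coefficient of $\tau$ in $\xi$ is therefore $(\partial+3)y_1$, and (14) becomes
$$-(\partial y_1)(L\Phi+\beta)+(\partial y_1-3y_1+w_1+x_1)\Phi+[A_0,\omega_0]\equiv0\pmod{B_0}.\tag{15}$$

Applying $\ell_1$ shows that $\partial y_1$ is a constant $c$. By (12), $(\partial-1)w_1=x_1-2y_1$. The operators $\partial-1$ and $\partial-2$ are injective on $\Bbbk$. Hence, up to additive constants,
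$$y_1=cL,\qquad x_1=\tfrac12cL,\qquad w_1=\tfrac32cL.$$
The terms of (15) that are linear in $L$ add up to
$$(-1-3+\tfrac32+\tfrac12)\,cL\Phi=-2cL\Phi.$$
So $c=0$. Now (15) puts $[A_0,\omega_0]$ in the span of $B_0$ and $\Phi$, which contradicts (N2). ∎

### 4.6 Proof of Proposition 4

*$K$ is algebraic over $\mathcal J$.* Otherwise there is a nonzero derivation of $K$ that kills $\mathcal J$. Extend it to $k_0(Y)$. By (5), it is the restriction of an $\mathbb F_1$-linear combination of the $\mathcal D_i$. It kills $s$, so it is also the same combination of the derivations
$$\hat{\mathcal D}_i=\mathcal D_i-(\mathcal D_is)\,d/ds.$$
Each $\hat{\mathcal D}_i$ commutes with $d/ds$, because the commutator is a multiple of $d/ds$ that kills $s$.

Consider the space of vectors $(g_i)\in\mathbb F_1^{2dn}$ for which $\sum g_i\hat{\mathcal D}_i$ kills $\mathcal J$. It is stable under $d/ds$, because $\mathcal J$ is. The derivative of a vector in its reduced echelon basis lies in the space and has zero pivot entries, so that derivative vanishes.

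Some basis vector therefore gives a derivation $\mathcal D$ that commutes with $d/ds$ and kills $\mathcal J$ but not $K$. Then $\mathrm{id}+\varepsilon\mathcal D$ is an infinitesimal partner that does not fix $K$. This contradicts Lemma 7.

*The degree is one.* Let $\iota:K\to\mathbb F$ be any embedding over $\mathcal J$. The energy $h=\frac12\operatorname{tr}D-\operatorname{tr}AB$ is transcendental over $K$, because scaling by $c$ fixes $K$ and multiplies $h$ by $c^{-2}$. Also $G=K(r_{12}\dot s)$ and $(r_{12}\dot s)^2/h\in K$. So $G$ is algebraic over $\mathcal J(h)$, and $\iota$ extends to $G$ with $\iota(h)=h$.

The maps $\iota\circ d/ds$ and $d/ds\circ\iota$ agree on $\mathcal J(h)$. Hence they agree on the algebraic extension $G$. Thus $\iota$ is a formal partner, and by Lemma 7 it fixes $K$.

Since $\mathbb F$ is algebraically closed of characteristic zero, $[K:\mathcal J]=1$. This proves Proposition 4, and with it Theorem A. ∎
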